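\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\numberwithin{equation}{section}
\def\i{\mathrm{i}}
\def\d{\mathrm{d}}
\def\g{\epsilon}
\def\m{\mathfrak{m}}
\def\t{\mathfrak{t}}
\def\SU{\mathrm{SU}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator*{\JK}{JK-Res}
\newtheorem{proposition}{Proposition}

\title{Resummation and resurgence of unstable instantons\\ in 2d Yang--Mills with arbitrary gauge group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the complete weak-coupling transseries of the partition function of 2d Yang--Mills theory on a closed surface of genus $g\geq2$, for every compact simple gauge group and every 't~Hooft flux. The all-orders expansion around unstable instantons, known so far for $\SU(2)$, is derived in all sectors, including those with fractional flux or a singular moduli space. We prove that each series is Borel summable and that the Borel sums add up to the exact partition function. Each Borel transform has finitely many singular points, located at the actions of other Yang--Mills connections, and we compute the Stokes jump as a sum of Jeffrey--Kirwan residues. For regular fluxes we also obtain the exact large-order growth.
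\end{abstract}

\tableofcontents

\section{Introduction}

Yang--Mills theory on a closed surface (2dYM) is one of the few interacting gauge theories whose semiclassical expansion can be compared with an exact answer. Its partition function is a sum over representations \cite{Migdal,Witten91}, which converges rapidly at strong coupling. Witten argued that at weak coupling it can be reorganized as a sum over the solutions of the Yang--Mills equations \cite{Witten92}. The flat connections encode the intersection theory of their moduli space, while the unstable instantons contribute exponentially small terms.

The series multiplying these exponentials were computed for $\SU(2)$ by Griguolo, Panerai, Papalini, Seminara and Yaakov \cite{GPPSY}. They found an infinite asymptotic series around each instanton when $g\geq2$, traced it to a one-loop determinant which is a distribution, and left groups of higher rank open. Distributional determinants and error functions have since been studied in other localization problems \cite{Leeb,ARY}. A resurgent analysis of 2dYM, based on a deformation of the genus, was carried out earlier in \cite{FG}.

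On the mathematical side, the contributions of higher critical points to non-abelian localization were described by Paradan \cite{Paradan} and Woodward \cite{Woodward}; see also \cite{BW}. Woodward used them to define the 2dYM integral and recovered the sum over representations. Boysal and Vergne found a corresponding decomposition of Witten's volume function \cite{BV}, and Loizides derived such decompositions for Hamiltonian loop group spaces \cite{Loizides}. Half-integer powers of the coupling caused by singular quotients were studied in \cite{JKKW}. The existence of an exact sum over critical points is therefore known, as an identity between distributions. To our knowledge, the perturbative series at higher rank have not been derived, nor has it been shown that they determine the exact answer.

Three things change beyond $\SU(2)$. The fluxes are no longer confined to the magnetic lattice. An instanton can preserve a non-abelian subgroup, so that its saddle point lies on a pole of the one-loop determinant. Its moduli space can moreover be singular. In this paper we treat all these cases together. For any compact simple group, any 't~Hooft flux and any $g\geq2$, we prove the following.
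\begin{enumerate}
\item The contribution $Z_\m$ of each critical set has the all-orders expansion \eqref{main}. Its leading coefficient \eqref{leading} never vanishes, and its sign is fixed by the Morse index.
\item $Z_\m$ is the Borel sum of this expansion, and $Z=\sum_\m Z_\m$ converges absolutely in the half-plane $\operatorname{Re}\g>0$ of the coupling.
\item The Borel transform continues analytically along any path avoiding the finite set \eqref{singularities}. There is one Stokes ray, and the jump across it is given by \eqref{stokes}.
\item For a regular flux the series diverges, with the growth \eqref{largeorder}.
\end{enumerate}
The starting point is the formula of \cite{BV}, which we reprove in the form we need. No assumption about the path integral is made.

Section~\ref{sec:2dYM} collects the necessary background. In Section~\ref{sec:Z} we derive the perturbative series and work out examples. Section~\ref{sec:resum} deals with Borel summation and the Stokes phenomenon, and Section~\ref{sec:disc} contains our conclusions. Two Appendices contain the proofs of the technical statements.

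\section{Two-dimensional Yang--Mills theory}\label{sec:2dYM}

This section fixes the notation and recalls known facts from \cite{AB,Witten91}.

\paragraph{The partition function.}
Let $G$ be compact, simple and simply connected, with rank $r$, Cartan subalgebra $\t$ and Weyl group $W$. We identify $\t$ with its dual through the invariant scalar product for which short coroots have unit length. For $\SU(N)$ this is $x^2=\frac12\sum_i x_i^2$. Let $R$ be the set of positive coroots, $\Lambda$ the lattice they generate, $\Lambda^*$ the weight lattice and $\rho$ the Weyl vector. We set
\begin{equation}
\Delta(x)=\prod_{a\in R}a\cdot x\;,\qquad h=g-1\geq1\;.
\end{equation}
The representation of highest weight $\lambda-\rho$ has dimension $\Delta(\lambda)/\Delta(\rho)$ and Casimir $\lambda^2-\rho^2$. A 't~Hooft flux is specified by a coweight $c$ modulo $\Lambda$. Up to local counterterms, the partition function at unit area is
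\begin{equation}\label{Z}
Z(\g)=\frac{\omega}{|W|}\sum_{\lambda\in\Lambda^*,\ \Delta(\lambda)\neq0}
\frac{e^{-2\pi\i c\cdot\lambda-\g\lambda^2}}{\Delta(\lambda)^{2h}}\;,\qquad \omega=e^{2\pi\i\rho\cdot c}=\pm1\;.
\end{equation}
For $\SU(2)$ and $c=0$ this is $\sum_{\ell\geq1}\ell^{2-2g}e^{-\g\ell^2}$, as in \cite{GPPSY}. The partition function of a quotient of $G$, with any discrete theta angle, is a finite linear combination of the functions \eqref{Z}.

\paragraph{Yang--Mills connections.}
A subspace $U\subset\t$ is \emph{admissible} if it is spanned by coroots; $0$ and $\t$ are included. Every such subspace is Weyl conjugate to one spanned by simple coroots. We write $v_U$ and $v^U$ for the orthogonal projections of $v$ on $U$ and $U^\perp$, and define
\begin{equation}
\Delta_U(x)=\prod_{a\in R\cap U}a\cdot x\;,\quad \Delta^U=\Delta/\Delta_U\;,\quad n_U=|R\setminus U|\;,\quad d_U=\dim U^\perp\;.
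\end{equation}
The coroots in $U$ generate the lattice $\Lambda_U=\Lambda\cap U$, with dual $\Lambda_U^*\subset U$, and have Weyl group $W_U$. The covolume of the projection of $\Lambda$ on $U^\perp$ is denoted by $\kappa_U$, with $\kappa_\t=1$.

We say that $U$ \emph{carries} the flux $\m$ if
\begin{equation}
\m=\nu^U\qquad\text{for some }\nu\in\Lambda+c\;.
\end{equation}
The vector $\nu$ is then unique modulo $\Lambda_U$. The fluxes form a discrete $W$-invariant set $\mathfrak F$. Given $\m\in\mathfrak F$, let $L$ be the span of the coroots orthogonal to $\m$. Any $U$ carrying $\m$ is contained in $L$, and $L$ carries $\m$ with the same $\nu$. We call $\m$ \emph{regular} if $L=0$.

The set $\mathfrak F_+$ of dominant fluxes labels the critical sets of the Yang--Mills action \cite{AB}. The solutions have $\star F=2\pi\m$, action $\pi^2\m^2/\g$, and Morse index $2\mu(\m)$, where
\begin{equation}\label{morse}
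\mu(\m)=2\rho\cdot\m+h\,n_L\;.
\end{equation}
For $\SU(N)$ with $c=0$, the entries of $\m$ are the slopes of the stable summands of a holomorphic bundle, so they need not be integers.

\paragraph{Volumes.}
To each admissible subspace we attach the multiple Bernoulli series
\begin{equation}\label{B}
B_U(v)=\sum_{y\in\Lambda_U^*,\ \Delta_U(y)\neq0}\frac{e^{-2\pi\i v\cdot y}}{\Delta_U(y)^{2h}}\;,\qquad v\in U\;,
\end{equation}
with $B_0=1$. It converges absolutely. Its \emph{walls} are the hyperplanes $\gamma+U'$, with $\gamma\in\Lambda_U$ and $U'\subset U$ admissible of codimension one. Away from the walls, $B_U$ is locally a polynomial of degree at most $2h|R\cap U|$, computable by residues \cite{Szenes,BV}.

Suppose $U$ is spanned by simple coroots and has Weyl vector $\rho_U$. For $\nu\in\Lambda+c$ we have $\omega=e^{2\pi\i\rho\cdot\nu}$, and hence
\begin{equation}\label{volume}
\omega\,B_U(\nu_U)=|W_U|\,e^{2\pi\i\rho\cdot\nu^U}\,\mathcal V_{U,\nu}\;,\qquad
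\mathcal V_{U,\nu}=\sum_{y}\frac{e^{2\pi\i(\rho_U-y)\cdot\nu}}{\Delta_U(y)^{2h}}\;,
\end{equation}
where $y$ runs over the strictly dominant elements of $\Lambda_U^*$. This is Witten's volume for the semisimple group defined by $U$, with 't~Hooft flux $\nu_U$. It is strictly positive.\footnote{Up to a positive factor, $\mathcal V$ is the value at a central element $z$ of the continuous density of a product of $g$ commutators of Haar-distributed elements. Choose the first pair so that it generates a dense subgroup. Then choose the second so that the product is $z$, which is possible because every element is a commutator. The product map is a submersion at this point, so the density at $z$ is positive.}

\section{The partition function for a general gauge group}\label{sec:Z}

\subsection{From Poisson summation}

The summand of \eqref{Z} has poles on a hyperplane arrangement, and Poisson summation requires a prescription for avoiding them. We fix a vector $\beta\in\t$ such that
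\begin{equation}\label{generic}
a\cdot(\nu+s\beta)^U\neq0\qquad\text{for all admissible }U,\quad a\in R\setminus U,\quad \nu\in\Lambda+c,\quad 0<|s|\leq1\;.
\end{equation}
Any small generic $\beta$ will do, because the numbers $a\cdot\nu^U$ form a discrete set. Applied to the hyperplanes of $U$, condition \eqref{generic} shows that $\nu_U+s\beta_U$ lies on no wall of $B_U$. For $U$ carrying $\m=\nu^U$, and $f$ holomorphic near $0\in U$, we can therefore define
\begin{equation}\label{zeta}
\zeta_{U,\m}[f]=\lim_{s\to0^+}\Big(f\Big(\frac{\i\,\partial_v}{2\pi}\Big)B_U\Big)(\nu_U+s\beta_U)\;.
\end{equation}
Only the Taylor coefficients of $f$ of degree at most $2h|R\cap U|$ contribute. The functional \eqref{zeta} is a regularization of the sum \eqref{B} with $f(y)$ inserted.

We apply Proposition~\ref{prop:sum}(a) of Appendix~\ref{app:sum} to the list of positive coroots, each repeated $2h$ times, with $b=c+\beta$ and $f(\lambda)=e^{-2\pi\i c\cdot\lambda-\g\lambda^2}$. The result is
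\begin{equation}\label{sumI}
Z=\frac{\omega}{|W|}\sum_{\m\in\mathfrak F}\ \sum_{U\text{ carrying }\m}I_{U,\m}\;,
\end{equation}
absolutely convergent for $\operatorname{Re}\g>0$, where
\begin{align}
I_{U,\m}&=\int_{U^\perp-\i(\m+\beta^U)}\d x\;e^{-\g x^2-2\pi\i\m\cdot x}\,Q_{U,\m}(x)\;,\label{I}\\
Q_{U,\m}(x)&=\kappa_U\,\zeta_{U,\m}\big[e^{-\g y^2}\Delta^U(x+y)^{-2h}\big]\;.\label{Q}
\end{align}
Here and below $\zeta_{U,\m}$ acts on the variable $y\in U$. Expanding in $y$, we see that $Q_{U,\m}$ is a finite linear combination, with constant coefficients, of terms
\begin{equation}\label{terms}
\frac{\g^{\,l}}{(a_1\cdot x)\cdots(a_D\cdot x)}\;,\qquad a_i\in R\setminus U\;,\quad D=2hn_U+j\;,\quad j,l\geq0\;,\quad j+2l\leq2h|R\cap U|\;.
\end{equation}

\subsection{The perturbative series}\label{sec:series}

The saddle point of \eqref{I} is $x=-\i\pi\m/\g$. It lies on the poles associated with the coroots in $L\setminus U$, and far from all the others. We expand only the latter, and define homogeneous polynomials $p_k$ of degree $k$ by
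\begin{equation}\label{pk}
\prod_{a\in R\setminus L}\Big(1+\frac{a\cdot\phi}{a\cdot\m}\Big)^{-2h}=\sum_{k=0}^\infty p_k(\phi)\;.
\end{equation}
For a polynomial $p$ on $\t$ we also define
\begin{equation}\label{moment}
\langle p\rangle_{U,\m}=\kappa_U\int_{U^\perp-\i\beta^U}\d x\;e^{-\g x^2}\,
\zeta_{U,\m}\bigg[e^{-\g y^2}\,p(x+y)\,\frac{\Delta_U(x+y)^{2h}}{\Delta_L(x+y)^{2h}}\bigg]\;,
\end{equation}
and let $\langle p\rangle_\m$ be the sum of \eqref{moment} over all $U$ carrying $\m$. By homogeneity these are Laurent polynomials in $\sqrt\g$.

\paragraph{Expansion of a single integral.}
Take $\g>0$ small. By \eqref{generic}, the contour in \eqref{I} can be moved to $U^\perp-\i\pi\m/\g-\i\beta^U/\sqrt\g$ without meeting a pole. We then replace $x$ by $x-\i\pi\m/\g$. The exponent becomes $-\pi^2\m^2/\g-\g x^2$, and with $\phi=x+y$ the factor $(\Delta^L)^{-2h}$ becomes
\begin{equation}\label{shifted}
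\Big({-}\frac{\g^2}{\pi^2}\Big)^{hn_L}\Delta^L(\m)^{-2h}\prod_{a\in R\setminus L}\Big(1+\frac{\i\g}{\pi}\frac{a\cdot\phi}{a\cdot\m}\Big)^{-2h}\;.
\end{equation}
On the new contour, at $y=0$, each bracket has real part $1+O(\sqrt\g)$. The forms $a\cdot x$ with $a\in L\setminus U$ also stay away from zero. We may thus apply Taylor's theorem to the product in \eqref{shifted} and to the finitely many $y$-derivatives seen by $\zeta_{U,\m}$. Since $x\sim\g^{-1/2}$ under the Gaussian, truncating \eqref{pk} at order $K$ produces an error $O(\g^{K/2-K_0})$ in the integral, with $K_0$ independent of $K$. Therefore
\begin{equation}\label{Iseries}
I_{U,\m}\sim\Big({-}\frac{\g^2}{\pi^2}\Big)^{hn_L}\frac{e^{-\pi^2\m^2/\g}}{\Delta^L(\m)^{2h}}\sum_{k=0}^\infty\Big(\frac{\i\g}{\pi}\Big)^k\langle p_k\rangle_{U,\m}\;.
\end{equation}
Consider the contribution to the $k$-th term with $l$ powers of $\g y^2$ and $j$ further powers of $y$. It is proportional to $\g$ raised to
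\begin{equation}\label{power}
\frac{k+j-d_U}{2}+l+h(n_U-n_L)\;.
\end{equation}
The coroots in $L\setminus U$ span $L/U$, so $n_U-n_L\geq d_U-d_L$. Hence \eqref{power} is at least $(k-d_L)/2$, with equality only for $U=L$ and $j=l=0$. In particular, each order in $\sqrt\g$ receives finitely many contributions.

\paragraph{Independence of the prescription.}
The individual terms depend on $\beta$, but their sum does not. Apply Proposition~\ref{prop:sum}(a) inside $L$, with $b=\nu_L+\beta_L$, to the sum over $y$ in
\begin{equation}\label{levi}
\kappa_L\int_{L^\perp}\d x\sum_{y\in\Lambda_L^*,\ \Delta_L(y)\neq0}\frac{e^{-2\pi\i\nu_L\cdot y-\g(x^2+y^2)}}{\Delta_L(y)^{2h}}\;p(x+y)\;.
\end{equation}
The terms of zero flux correspond to the subspaces $U\subset L$ that carry $\m$, and they add up to $\langle p\rangle_\m$. The remaining terms are exponentially small by \eqref{tail}. A Laurent polynomial in $\sqrt\g$ is determined by its asymptotics, and \eqref{levi} does not involve $\beta$. So $\langle p\rangle_\m$ is independent of $\beta$. It is the perturbative expectation value of $p$ in the theory of the unbroken gauge group.

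In Section~\ref{sec:borel} we show, using only \eqref{terms}, that $I_{U,\m}$ is the Borel sum of \eqref{Iseries}. It follows that the function $\sum_UI_{U,\m}$ is independent of $\beta$. It is then constant on Weyl orbits, because \eqref{I} is invariant under the simultaneous action of $W$ on $U$, $\m$ and $\beta$. The stabilizer of $\m$ is $W_L$, and \eqref{sumI} becomes
\begin{equation}\label{ZZm}
Z=\sum_{\m\in\mathfrak F_+}Z_\m\;,\qquad Z_\m=\frac{\omega}{|W_L|}\sum_{U\text{ carrying }\m}I_{U,\m}\;.
\end{equation}
The expansion around the critical set of flux $\m$ is
\begin{equation}\label{main}
\boxed{\;Z_\m\sim\frac{\omega}{|W_L|}\Big({-}\frac{\g^2}{\pi^2}\Big)^{hn_L}\frac{e^{-\pi^2\m^2/\g}}{\Delta^L(\m)^{2h}}\sum_{k=0}^\infty\Big(\frac{\i\g}{\pi}\Big)^k\langle p_k\rangle_\m\;}
\end{equation}
If $L$ is the only subspace carrying $\m$, the integrand of \eqref{moment} has no poles, and the coefficients are finite sums of Gaussian moments times multiple Bernoulli numbers. The subspaces $U\neq L$ account for the singularities of the moduli space.

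\paragraph{The leading term.}
By \eqref{power}, the sum in \eqref{main} starts with $\kappa_L(\pi/\g)^{d_L/2}B_L(\nu_L)$. For dominant $\m$ the space $L$ is spanned by simple coroots, so \eqref{volume} applies. Its phase combines with $(-1)^{hn_L}$ to reproduce \eqref{morse}:
\begin{equation}\label{leading}
Z_\m=(-1)^{\mu(\m)}\,\frac{\kappa_L\,\mathcal V_{L,\nu}}{\Delta^L(\m)^{2h}}\Big(\frac\pi\g\Big)^{d_L/2}\Big(\frac\g\pi\Big)^{2hn_L}e^{-\pi^2\m^2/\g}\,\big(1+O(\sqrt\g)\big)\;.
\end{equation}
Every critical set therefore contributes, with a factor of $\i$ for each negative mode.

\paragraph{Flat connections.}
For $\m=0$ we have $L=\t$, and $Z_0=\omega\langle1\rangle_0/|W|$ exactly. By \eqref{terms} and \eqref{power}, this is a polynomial in $\sqrt\g$ whose highest power is at most $\g^{h|R|}$. The term $U=\t$ contains only integer powers of $\g$. Suppose that some proper subspace carries $\m=0$. Then so does any admissible hyperplane $U'$ containing it. If $U\subset U'$ has $d_U\geq2$, then $n_U\geq n_{U'}+d_U-1$, and \eqref{power} exceeds $hn_{U'}-\frac12$.

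Let $n$ be the least value of $n_U$ among the hyperplanes carrying $\m=0$, and let $e_U$ denote a unit normal. The first non-analytic term of $Z_0$ is then
\begin{equation}\label{nonanalytic}
\Gamma\big(\tfrac12-hn\big)\,\g^{\,hn-1/2}\,\frac{1}{|W|}\sum_{U}\frac{\kappa_U\,\omega B_U(\nu_U)}{\Delta^U(e_U)^{2h}}\;,
\end{equation}
summed over the hyperplanes that attain the minimum. All summands are positive by \eqref{volume} and Weyl invariance. Thus $Z_0$ is a polynomial in $\g$ if and only if no proper admissible subspace meets $\Lambda+c$.

\subsection{From an effective action}\label{sec:eff}

A regular flux is carried only by $U=0$, and \eqref{I} becomes an integral over a constant Cartan scalar,
\begin{equation}\label{eff}
Z_\m=\omega\kappa_0\int_\t\d\phi\;e^{-\g\phi^2-2\pi\i\m\cdot\phi}\prod_{a\in R}\big(a\cdot\phi-\i0\,\sign(a\cdot\m)\big)^{2-2g}\;.
\end{equation}
The product is the boundary value of a holomorphic function, so it is a well-defined distribution. In rank one it is the one-loop determinant found in \cite{GPPSY}.

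Let $a_1,\dots,a_D$, with $D=2h|R|$, list each positive coroot $2h$ times, and set $w=\sum_is_ia_i$. For dominant $\m$ we use \eqref{cone} below and rescale $s$ by $\g/2\pi^2$, obtaining
\begin{equation}\label{regular}
Z_\m=(-1)^{\mu(\m)}\kappa_0\Big(\frac\pi\g\Big)^{r/2}\Big(\frac\g\pi\Big)^{D}e^{-\pi^2\m^2/\g}\int_{\mathbb R_+^D}\d s\;e^{-\m\cdot w-\g w^2/4\pi^2}\;.
\end{equation}
The last integral has the expansion $\sum_kc_k\g^k$, with
\begin{equation}\label{ck}
c_k=\frac{1}{k!\,(-4\pi^2)^k}\int_{\mathbb R_+^D}\d s\;|w|^{2k}e^{-\m\cdot w}
=\frac{1}{k!}\Big({-}\frac{\nabla_\m^2}{4\pi^2}\Big)^k\Delta(\m)^{2-2g}\;.
\end{equation}
The coefficients alternate in sign. For every $\g>0$, the error of any truncation is bounded by the first omitted term, because this holds for the Taylor series of $e^{-x}$ at $x\geq0$.

\subsection{Examples}

Throughout this subsection $c=0$.

\paragraph{$\SU(2)$.}
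The flux $\m=0$ is carried by $\t$ and by $0$, which give respectively
\begin{equation}
\sum_{j=0}^{h}\frac{(-\g)^j}{j!}\,\zeta(2h-2j)\qquad\text{and}\qquad\frac12\,\Gamma\big(\tfrac12-h\big)\,\g^{h-1/2}\;.
\end{equation}
The other fluxes are positive integers, and contribute
\begin{equation}\label{H}
H_h(\m)=\int_{\mathbb R-\i\m}\d x\,\frac{e^{-\g x^2-2\pi\i\m x}}{x^{2h}}\sim e^{-\pi^2\m^2/\g}\sum_{k=0}^\infty\frac{\sqrt\pi\,(2h)_{2k}\,\g^{2h+k-1/2}}{4^k\,k!\,(-\pi^2\m^2)^{h+k}}\;.
\end{equation}
This reproduces Eq.~(3.24) of \cite{GPPSY}.

\paragraph{$\SU(3)$ at genus two.}
The flux $\m=0$ is carried by $\t$, by three lines, and by $0$.

For $U=\t$, let $y_1,y_2,y_3$ be the values on $y$ of three coroots adding up to zero. Then $y^2=\frac23\sum_iy_i^2$ and $(\sum_iy_i^2)^2=4\sum_{i<j}y_i^2y_j^2$. Write $[F]=\zeta_{\t,0}[\Delta^2F]$. Mordell's sum \cite{Mordell} gives $[\Delta^{-2}]=2\pi^6/945$. An unrestricted sum of a polynomial over a lattice direction is supported on the walls, so inclusion--exclusion gives
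\begin{equation}
[y_1^{-2}y_2^{-2}]=\frac{4\pi^4}{45}\;,\qquad[y_1^{-2}]=-\frac{2\pi^2}{3}\;,\qquad[1]=2\;,\qquad[y_2^2/y_1^2]=1\;.
\end{equation}
Hence $I_{\t,0}=\frac{2\pi^6}{945}-\frac{8\pi^4}{45}\g-\frac{16\pi^2}{9}\g^2-\frac{64}{27}\g^3$.

For a line we have $\kappa_U=\sqrt3/2$ and $\Delta^U(x+y)=\pm(3x^2-y^2)/4$, so that
\begin{equation}\label{Qline}
Q_{U,\m}(x)=\frac{8\sqrt3}{9}\Big(\frac{B_U(\nu_U)+\g}{x^4}-\frac{2}{3x^6}\Big)\;.
\end{equation}
Here $B_U(\nu_U)$ is $\pi^2/3$ for integer $\nu_U$ and $-\pi^2/6$ for half-integer $\nu_U$.

For $U=0$ we use $(pq(p+q))^{-2}=(p^{-2}+q^{-2})(p+q)^{-4}+2(p^{-1}+q^{-1})(p+q)^{-5}$ and \eqref{cone}, finding
\begin{equation}
I_{0,0}=-\frac{16\sqrt3\,\pi}{3}\,\g^2\int_{\mathbb R_+^2}\d t\,\d u\;u^3(2t+u)\,e^{-t^2-tu-u^2}=-\frac{8\sqrt3\,\pi}{3}\,\g^2\;.
\end{equation}
The five terms add up to
\begin{equation}
Z_0=\frac{\pi^6}{2835}-\frac{4\pi^4}{135}\g+\frac{16\sqrt3\,\pi^{5/2}}{81}\g^{3/2}-\Big(\frac{8\pi^2}{27}+\frac{4\sqrt3\,\pi}{9}\Big)\g^2+\frac{304\sqrt{3\pi}}{405}\g^{5/2}-\frac{32}{81}\g^3\;.
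\end{equation}
The fractional fluxes $(\frac k2,\frac k2,-k)$ and $(k,-\frac k2,-\frac k2)$, with $k>0$ odd, are carried by a single line. Each has $|\m|=\sqrt3k/2$, and by \eqref{Qline} contributes
\begin{equation}
Z_\m=\frac{4\sqrt3}{9}\Big[\Big(\g-\frac{\pi^2}{6}\Big)H_2(|\m|)-\frac23H_3(|\m|)\Big]\;.
\end{equation}

\paragraph{$\SU(N)$.}
Let $\mathcal V_{p,k}$ be the volume \eqref{volume} for $\SU(p)$ with 't~Hooft flux $k$. For $N\geq3$ the minimum in \eqref{nonanalytic} is $n=N-1$, attained by $N$ hyperplanes. The first non-analytic term is
\begin{equation}
\Big(\frac{N}{2N-2}\Big)^{\frac12-h(N-1)}\,\mathcal V_{N-1,0}\;\Gamma\big(\tfrac12-h(N-1)\big)\,\g^{\,h(N-1)-1/2}\;.
\end{equation}

Next, a dominant flux $\m\neq0$ has $\m_p>\m_{p+1}$ for some $p$, and $\m_1+\dots+\m_p$ is then a positive integer. With $q=N-p$, the Cauchy--Schwarz inequality gives $\m^2\geq N/(2pq)$. Equality requires the entries to be $1/p$ and $-1/q$. The least action is thus attained for $\{p,q\}=\{\lfloor N/2\rfloor,\lceil N/2\rceil\}$, by $\iota=1$ sector if $N$ is even and $\iota=2$ sectors if $N$ is odd. With $\kappa^2=N/(2pq)$, equations \eqref{leading} and \eqref{tail} give
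\begin{equation}\label{first}
Z-Z_0=\iota\,(-1)^{N+hpq}\,\mathcal V_{p,1}\mathcal V_{q,1}\sqrt{\frac{\pi\kappa^2}{\g}}\Big(\frac{\g}{\pi\kappa^2}\Big)^{2hpq}e^{-\pi^2\kappa^2/\g}\,\big(1+O(\sqrt\g)\big)\;.
\end{equation}
For $N\geq3$ we have $\kappa^2<1$, so this correction is exponentially larger than that of any non-zero flux in the magnetic lattice.

\section{Resummation}\label{sec:resum}

\subsection{The Borel transform}\label{sec:borel}

Consider one of the terms \eqref{terms}. Replace each $a_i$ by its projection on $U^\perp$, with the sign chosen so that $a_i\cdot(\m+\beta^U)>0$. The resulting list $\sigma=(a_1,\dots,a_D)$ lies in an open half-space, and $a_i\cdot\m\geq0$ by \eqref{generic}. Writing $1/(a_i\cdot x)=2\pi\i\int_0^\infty\d s_i\,e^{-2\pi\i s_ia_i\cdot x}$ and performing the Gaussian integral, we find
\begin{equation}\label{cone}
\int_{U^\perp-\i(\m+\beta^U)}\d x\;\frac{e^{-\g x^2-2\pi\i\m\cdot x}}{\prod_ia_i\cdot x}=(2\pi\i)^D\Big(\frac\pi\g\Big)^{d_U/2}Y_\sigma\;,\qquad
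Y_\sigma=\int_{\mathbb R_+^D}\d s\;e^{-\pi^2|\m+\sum_is_ia_i|^2/\g}\;.
\end{equation}
Therefore $\g^{r/2}I_{U,\m}$ is a finite combination of functions $Y_\sigma$ multiplied by non-negative powers of $\sqrt\g$. These powers can be absorbed in $\sigma$. Indeed, if we enlarge the ambient space and append to $\sigma$ a unit vector orthogonal to all the others and to $\m$, then $Y_\sigma$ is multiplied by $\sqrt\g/(2\sqrt\pi)$.

We may thus write $\g^{r/2}I_{U,\m}=\sum_\sigma C_\sigma Y_\sigma$, with finitely many constants $C_\sigma$. Setting $S_\m=\pi^2\m^2$, this is a Laplace transform,
\begin{equation}\label{laplace}
\g^{r/2}I_{U,\m}=\frac1\g\int_{S_\m}^\infty\d S\;e^{-S/\g}\,\mathcal B(S)\;,\qquad\mathcal B=\sum_\sigma C_\sigma V_\sigma\;,
\end{equation}
where $V_\sigma(S)$ is the volume of the set of $s\in\mathbb R_+^D$ with $\pi^2|\m+\sum_is_ia_i|^2\leq S$.

By Proposition~\ref{prop:cone} of Appendix~\ref{app:cone}, near $S_\m$ there is a convergent expansion
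\begin{equation}\label{boreltr}
\mathcal B(S)=\sum_{j\geq0}b_j\,\frac{(S-S_\m)^{j/2}}{\Gamma(1+j/2)}\;.
\end{equation}
Watson's lemma gives $\g^{r/2}I_{U,\m}\sim e^{-S_\m/\g}\sum_jb_j\g^{j/2}$. Asymptotic expansions are unique, so \eqref{boreltr} is the Borel transform of $\g^{r/2}$ times \eqref{Iseries}.

The same Proposition shows that $\mathcal B$ continues analytically along every path avoiding the points
\begin{equation}\label{singularities}
S=\pi^2\,(\m^{U'})^2\;,\qquad U'\supset U\text{ admissible}\;,
\end{equation}
and grows at most polynomially. These points lie in $[0,S_\m]$. Hence the series is Borel summable in every direction $\theta=\arg(S-S_\m)$ with $|\theta|<\pi$, and by \eqref{laplace} its sum is $I_{U,\m}$. Summing over $U$, we conclude that $Z_\m$ is the Borel sum of \eqref{main}. This also completes the derivation of \eqref{ZZm}.

Since $\m^{U'}=\nu^{U'}$ belongs to $\mathfrak F$, each point \eqref{singularities} is the action of a Yang--Mills connection on the same bundle. For $\SU(N)$, the flux $\m^{U'}$ is obtained by averaging the entries of $\m$ over the blocks of a partition. This corresponds to merging several summands of the bundle into one semistable summand.

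\subsection{The Stokes phenomenon}

Let $\mathcal S_\theta$ denote the Borel sum of \eqref{Iseries} in the direction $\theta$. We now compute its jump at $\theta=\pi$. Keep the function $Q=Q_{U,\m}$ fixed, and for $u=\sqrt\g>0$ define
\begin{equation}\label{J}
J_\xi(u)=\int_{U^\perp-\i\xi}\d x\;e^{-\g x^2-2\pi\i\m\cdot x}Q(x)=u^{-d_U}\int_{U^\perp-\i\xi}\d x\;e^{-x^2-2\pi\i\m\cdot x/u}\,Q(x/u)\;.
\end{equation}
The second form is holomorphic for all $u\neq0$. Since $Q$ is polynomial in $\g=u^2$, the substitution $x\mapsto-x$ gives
\begin{equation}\label{flip}
J_\xi(-u)=(-1)^{d_U}J_{-\xi}(u)\;.
\end{equation}

The arguments of Sections~\ref{sec:series} and~\ref{sec:borel} apply to both $J_{\m+\beta^U}$ and $J_{\m-\beta^U}$. Let $\hat J_\pm$ be their formal expansions, so that $\hat J_+$ is \eqref{Iseries}. The two differ only through the contours $U^\perp\mp\i\beta^U$ in \eqref{moment}. Applying the substitution that led to \eqref{flip} to each coefficient gives $\hat J_+(u)=(-1)^{d_U}\hat J_-(-u)$. The map $u\mapsto-u$ shifts $\theta$ by $2\pi$, and therefore
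\begin{equation}
\mathcal S_\theta=\begin{cases}
J_{\m+\beta^U}(u)=(-1)^{d_U}J_{-\m-\beta^U}(-u)\;,&-\pi<\theta<\pi\;,\\
(-1)^{d_U}J_{\m-\beta^U}(-u)\;,&\phantom{-}\pi<\theta<3\pi\;.
\end{cases}
\end{equation}

The jump is thus the difference of two contour integrals with the same integrand. We evaluate it with Proposition~\ref{prop:sum}(b), applied to each term \eqref{terms} in the space $U^\perp$, with $\eta=\m+\beta^U$ and $b=\m-\beta^U$. The hypothesis on $b$ is \eqref{generic} at $s=-1$. The admissible subspaces are $U'\cap U^\perp$ with $U'\supset U$, and the term $U'=U$ is $J_{\m-\beta^U}$. The remaining terms give
\begin{equation}\label{stokes}
\boxed{\;\mathcal S_{\pi-0}-\mathcal S_{\pi+0}=(-1)^{d_U}\sum_{U'\supsetneq U}K_{U'}(-\sqrt\g)\;}
\end{equation}
where $K_{U'}(u)$ is the analytic continuation from $u>0$ of
\begin{equation}\label{K}
K_{U'}=(-2\pi\i)^{d_U-d_{U'}}\int_{U'^\perp-\i(\m-\beta)^{U'}}\d x\;\JK_{z\in U'\cap U^\perp}\Big[e^{-\g(x+z)^2-2\pi\i\m\cdot(x+z)}\,Q(x+z)\Big]\;.
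\end{equation}
The charges of the Jeffrey--Kirwan residue are the projections $a^U$ of the coroots in $U'\setminus U$, oriented to be positive on $\m+\beta^U$. Its reference vector is the projection of $\m-\beta$ on $U'\cap U^\perp$. The jump of $Z_\m$ is the sum of \eqref{stokes} over $U$, with the weight in \eqref{ZZm}.

After taking the residue, \eqref{K} is again of the form \eqref{I} and \eqref{terms}, with flux $\m^{U'}$. It is therefore the Borel sum of a series with exponential factor $e^{-\pi^2(\m^{U'})^2/\g}$, and its own jump is given by the same rule. The process ends at $U'=\t$, where $K$ is a polynomial in $\g$. This determines the Stokes automorphism on the finite family of series generated by $Z_\m$.

For $\SU(2)$ the right-hand side of \eqref{stokes} is $2\pi\i\operatorname{Res}_{x=0}x^{-2h}e^{-\g x^2-2\pi\i\m x}$. In the notation of \cite{GPPSY} this equals $-2Q'(\m)$. It agrees with their expression for \eqref{H} in terms of $\operatorname{erfc}$, through $\operatorname{erfc}(z)=2-\operatorname{erfc}(-z)$.

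\subsection{Large orders}

For a regular dominant flux we can show that the nearest point in \eqref{singularities} is a true singularity. Let $\delta=\min_{a\in R}a\cdot\m/|a|$ be the distance from $\m$ to the boundary of the Weyl chamber. Let $\m^a$ be the projection of $\m$ on $a^\perp$, and set $v_a=a/(a\cdot\m)$. In \eqref{ck} we combine the $2h$ variables belonging to each coroot and integrate over their overall scale:
\begin{equation}
\int\d s\;|w|^{2k}e^{-\m\cdot w}=\frac{\Gamma(2k+D)}{\Gamma(2h)^{|R|}\,\Delta(\m)^{2h}}\int_{t_a\geq0,\ \sum_at_a=1}\d t\;\prod_{a\in R}t_a^{2h-1}\;\Big|\sum_{a\in R}t_av_a\Big|^{2k}\;.
\end{equation}
The $v_a$ are distinct and the Euclidean norm is strictly convex. So the last factor is maximal only at the vertices with $|v_a|=1/\delta$. Near such a vertex,
\begin{equation}
\log\Big|\sum_{a'}t_{a'}v_{a'}\Big|=-\log\delta-\sum_{a'\neq a}\gamma_{a'}t_{a'}+O(t^2)\;,\qquad
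\gamma_{a'}=1-\frac{v_a\cdot v_{a'}}{v_a^2}=\frac{a'\cdot\m^a}{a'\cdot\m}>0\;.
\end{equation}
By Laplace's method each variable $t_{a'}$ contributes $\Gamma(2h)(2k\gamma_{a'})^{-2h}$. Using $\Gamma(2k+D)(2k)^{2h-D}\simeq\Gamma(2k+2h)$, we obtain
\begin{equation}\label{largeorder}
c_k=\frac{(2h)_{2k}}{k!\,(-4\pi^2\delta^2)^k}\Bigg(\sum_{a:\ |v_a|=1/\delta}\frac{1}{(a\cdot\m)^{2h}\prod_{a'\neq a}(a'\cdot\m^a)^{2h}}+o(1)\Bigg)\;,\qquad k\to\infty\;.
\end{equation}
The sum is positive, so the series diverges factorially. Its Borel transform has a singularity at $S_\m-\pi^2\delta^2=\pi^2(\m^a)^2$. The large orders are thus governed by the connection of flux $\m^a$, in which the $\SU(2)$ associated with the nearest wall is restored.

\section{Discussion}\label{sec:disc}

We have obtained the perturbative series of 2dYM around every critical set, for all compact simple groups and $g\geq2$, and proved that these series determine the partition function by Borel summation. The perturbative expansion \eqref{main} reduces each instanton sector to the flat sector of its unbroken gauge group. The Stokes formula \eqref{stokes} relates it to fluxes with a larger unbroken group.

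In \cite{FG} it was argued that saddles with different integer fluxes are topologically distinct, and that the undeformed theory has no Stokes phenomenon. For $g\geq2$ we do find one, and it connects a flux to its projections, which are in general fractional. The pattern resembles that of Chern--Simons theory, where the series around abelian flat connections detect the non-abelian ones \cite{GMP}.

The authors of \cite{GPPSY} doubted that the Jeffrey--Kirwan prescription could produce the perturbative series of 2dYM. Equation \eqref{stokes} shows that these residues produce its Stokes data, with the flux as the reference vector. The integrals \eqref{I} are closely related to the generalized error functions of \cite{ABMP,Nazaroglu}, and the appearance of faces of a cone in their asymptotics is an instance of the mechanism studied in \cite{DH}.

Some questions remain. We have derived \eqref{eff} from the sum over representations, and have not extended the path integral computation of \cite{GPPSY} to higher rank. For fluxes that are not regular, \eqref{stokes} is exact, but we have not excluded cancellations in the sum over $U$, so divergence is proven only in the regular case. Finally, Wilson loops shift the poles of the summand away from the origin, and would require a version of our analysis for affine arrangements.

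\appendix

\section{Summation formulas}\label{app:sum}

Part (a) of the Proposition below is the decomposition formula of \cite{BV}, written in Fourier space. Part (b) is its analogue for splines, which goes back to Paradan \cite{Paradan}; see also \cite{SV}. We prove them by the deletion--contraction recursion of \cite{BV}, in order to fix normalizations and to obtain the bound \eqref{tail}.

Let $E$ be a Euclidean space and $\Lambda\subset E$ a full lattice with rational scalar products. Let $A$ be a finite list of non-zero vectors of $\Lambda$, and write $A(x)=\prod_{a\in A}a\cdot x$. A subspace $U$ is admissible if it is spanned by elements of $A$. We split $A$ into the sublists $A_U$ and $A^U$ inside and outside $U$, and otherwise use the notation of Section~\ref{sec:2dYM}. Fix $\eta\in E$ with $A(\eta)\neq0$, and define on $U$ the distributions
\begin{equation}
B_{A_U}(v)=\sum_{y\in\Lambda_U^*,\ A_U(y)\neq0}\frac{e^{-2\pi\i v\cdot y}}{A_U(y)}\;,\qquad
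T_{A_U}(v)=\int_{U+\i\eta_U}\d y\;\frac{e^{-2\pi\i v\cdot y}}{A_U(y)}\;.
\end{equation}
The first is locally polynomial away from the walls \cite{Szenes,BV}. The second is a multivariate spline, locally polynomial away from the admissible hyperplanes of $U$.

For a polynomial $P$ on $U$, write $P\{F\}=\big(F(\i\partial/2\pi)P\big)(0)$. If $P$ is the polynomial that agrees with $T_{A_U}$ near a point $v$, then
\begin{equation}
P\{F\}=(-2\pi\i)^{\dim U}\JK\,[F/A_U]\;,
\end{equation}
with reference vector $v$ and charges oriented to be positive on $\eta$ \cite{JK,BrV}. The residue is normalized to $1/|\det(a_i)|$ on $1/\prod_ia_i\cdot y$, when the $a_i$ are a basis of charges whose cone contains $v$.

\begin{proposition}\label{prop:sum}
Let $f(\lambda)=\int\d v\,\varphi(v)e^{-2\pi\i v\cdot\lambda}$ with $\varphi\in C_c^\infty(E)$.

\emph{(a)} Suppose $a\cdot(\nu+b)^U\neq0$ for all admissible $U$, $a\in A^U$ and $\nu\in\Lambda$. Let $P_{U,\nu}$ be the polynomial that agrees with $B_{A_U}$ near $(\nu+b)_U$. Then
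\begin{equation}\label{BVformula}
\sum_{\lambda\in\Lambda^*,\ A(\lambda)\neq0}\frac{f(\lambda)}{A(\lambda)}=\sum_U\kappa_U\sum_{\nu\in\Lambda/\Lambda_U}\int_{U^\perp-\i(\nu+b)^U}\d x\;P_{U,\nu}\bigg\{\frac{f(x+y)\,e^{-2\pi\i\nu\cdot(x+y)}}{A^U(x+y)}\bigg\}\;.
\end{equation}

\emph{(b)} Suppose $a\cdot b^U\neq0$ for all admissible $U$ and $a\in A^U$. Let $P_U$ be the polynomial that agrees with $T_{A_U}$ near $b_U$. Then
\begin{equation}
\int_{E+\i\eta}\d x\;\frac{f(x)}{A(x)}=\sum_U\int_{U^\perp-\i b^U}\d x\;P_U\bigg\{\frac{f(x+y)}{A^U(x+y)}\bigg\}\;.
\end{equation}

If $A$ spans $E$, both formulas also hold for $f(\lambda)=p(\lambda)e^{-2\pi\i c\cdot\lambda-\g\lambda^2}$, with $p$ a polynomial and $\operatorname{Re}\g>0$, and the sums converge absolutely.
\end{proposition}

\begin{proof}
The left side of \eqref{BVformula} is the pairing of $\varphi$ with $B_A$. The term $(U,\nu)$ on the right is its pairing with a distribution $F_{U,\nu}$. Put $\xi=(\nu+b)^U$ and insert
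\[
\frac1{a\cdot x}=\pm2\pi\i\int_0^\infty\d s\;e^{\mp2\pi\i s\,a\cdot x}\;,\qquad\pm=\sign(a\cdot\xi)\;.
\]
This shows that $F_{U,\nu}$ is a finite sum of polynomials in $(\nu+v)_U$ times splines in $(\nu+v)^U$. On its support, $-(\nu+v)^U$ lies in the cone generated by the vectors $\pm a^U$. There $\xi\cdot(b-v)\geq\xi^2$, and so $|v-b|\geq|\xi|$. The sum $\sum F_{U,\nu}$ is therefore locally finite. We show that it equals $B_A$ by induction on $|A|+\dim E$, the case $E=0$ being trivial.

Suppose first that $A$ spans a proper subspace $E_0$. Comparing Fourier coefficients gives
\begin{equation}\label{nonspan}
B_A(v)=\kappa_{E_0}\sum_{\nu\in\Lambda/\Lambda_{E_0}}\delta\big((\nu+v)^{E_0}\big)\,B_{A_{E_0}}\big((\nu+v)_{E_0}\big)\;.
\end{equation}
On the right of \eqref{BVformula}, the integral along $E_0^\perp$ meets no pole and produces the same delta functions. The claim follows from the statement for $E_0$, with $b$ replaced by $(\nu+b)_{E_0}$.

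Suppose now that $A$ spans $E$, and take $a\in A$. Let $A-a$ be the list with one copy of $a$ removed. Let $A/a$ be its projection on $a^\perp$, equipped with the projections of $\Lambda$ and $b$. The hypothesis on $b$ is inherited by both lists. Separating the $\lambda$ with $a\cdot\lambda=0$ gives
\begin{equation}\label{recursion}
\frac{\i}{2\pi}\,a\cdot\partial\,B_A=B_{A-a}-B_{A/a}\;,
\end{equation}
where the last term is omitted if $A-a$ contains a multiple of $a$.

The same derivative acts on the right of \eqref{BVformula} by inserting $a\cdot(x+y)$. If $a\notin U$, this cancels one factor of $A^U$ and leaves the corresponding term for $A-a$. If $a\in U$, the insertion is $a\cdot y$, and we apply \eqref{recursion} to $B_{A_U}$. The first piece is the term for $A-a$ when $A_U-a$ spans $U$. Otherwise it vanishes, because by \eqref{nonspan} $B_{A_U-a}$ is supported on walls. The second piece is the term for $A/a$ labelled by $U\cap a^\perp$, which has the same $U^\perp$, $\kappa_U$ and $\Lambda/\Lambda_U$. Every term for $A-a$ and for $A/a$ arises exactly once in this way.

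By induction, $B_A-\sum F_{U,\nu}$ is annihilated by $a\cdot\partial$ for all $a\in A$, so it is constant. Near $b$, the term $U=E$ equals $B_A$ by definition, while all the others vanish because they have $\xi\neq0$. The constant is zero, which proves (a).

Part (b) follows from the same argument with $\nu=0$ only. The recursion is $\frac{\i}{2\pi}a\cdot\partial\,T_A=T_{A-a}$, and \eqref{nonspan} is replaced by $T_A(v)=\delta(v^{E_0})\,T_{A_{E_0}}(v_{E_0})$.

Finally, let $A$ span $E$. The splines are then piecewise polynomial functions. Choosing representatives with $\nu_U$ bounded, only finitely many polynomials $P_{U,\nu}$ and splines occur. Hence $|F_{U,\nu}(v)|\leq C(1+|v|+|\nu|)^M$ uniformly. Together with the condition $|\xi|\leq|v-b|$, this bounds $\sum|F_{U,\nu}(v)|$ by a polynomial. We may therefore integrate term by term against a polynomial times $e^{-\pi^2(v-c)^2/\g}$, which gives the last statement.
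\end{proof}

In our applications $b=c+\beta$, with $\beta$ as in \eqref{generic}. The vectors $\pm a^U$ then have non-negative scalar product with the flux $\m=(\nu+c)^U$, so $F_{U,\nu}$ is supported in $|v-c|\geq|\m|$. The polynomial bound then shows that, for $\g\to0^+$ and some $M'$, the terms of \eqref{BVformula} with $|\m|\geq m_0$ add up to
\begin{equation}\label{tail}
O\big(\g^{-M'}e^{-\pi^2m_0^2/\g}\big)\;.
\end{equation}

\section{Gaussian integrals over cones}\label{app:cone}

Let $\sigma=(a_1,\dots,a_D)$ be a list of vectors in an open half-space, with $a_i\cdot\m\geq0$. Define
\begin{equation}
q(s)=\pi^2\Big|\m+\sum_is_ia_i\Big|^2\;,\qquad V_\sigma(S)=\vol\{s\in\mathbb R_+^D:q(s)\leq S\}\;,
\end{equation}
for $S\geq S_\m=\pi^2\m^2$, with $V_\emptyset=1$. Let $S_\sigma$ be the minimum of $q$ on all of $\mathbb R^D$, attained at some $s^0$. It equals $\pi^2$ times the squared distance of $\m$ from the span of $\sigma$. The recursion below is a Gaussian analogue of Schl\"afli's formula.

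\begin{proposition}\label{prop:cone}
If $S_\sigma=S_\m$, then $V_\sigma$ is a constant multiple of $(S-S_\m)^{D/2}$. Otherwise
\begin{equation}\label{schlafli}
V_\sigma(S)=-\frac12(S-S_\sigma)^{D/2}\int_{S_\m}^S\d S'\;\frac{\sum_is_i^0\,V_{\sigma-a_i}(S')}{(S'-S_\sigma)^{1+D/2}}\;.
\end{equation}
Consequently, $V_\sigma$ is a convergent power series in $\sqrt{S-S_\m}$ near $S_\m$. It continues analytically along every path avoiding the points $S_\tau$, where $\tau$ runs over the sublists of $\sigma$, and it grows at most polynomially at infinity.
\end{proposition}

\begin{proof}
If $S_\sigma=S_\m$, all the $a_i$ are orthogonal to $\m$, and the first claim follows by scaling. In general $q-S_\sigma$ is homogeneous of degree two in $s-s^0$. The divergence theorem for the vector field $(s-s^0)e^{-q/\g}$ on $\mathbb R_+^D$ gives
\[
\sum_is_i^0\,Y_{\sigma-a_i}=D\,Y_\sigma-\frac2\g\int_{\mathbb R_+^D}\d s\;(q-S_\sigma)\,e^{-q/\g}\;.
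\]
The half-space condition ensures convergence and the absence of a boundary term at infinity. Now $Y_\sigma=\int e^{-S/\g}\,\d V_\sigma=\g^{-1}\int e^{-S/\g}V_\sigma\,\d S$. By uniqueness of the Laplace transform,
\[
2(S-S_\sigma)\,V_\sigma'=D\,V_\sigma-\sum_is_i^0\,V_{\sigma-a_i}\;.
\]
For $D\geq1$ we have $V_\sigma(S_\m)=0$, since $q(s)=S_\m$ only at $s=0$. Integrating the equation gives \eqref{schlafli}. The kernel in \eqref{schlafli} is holomorphic at $S_\m$, is singular only at $S_\sigma$, and has power growth. The remaining statements follow by induction on $D$.
\end{proof}

In Section~\ref{sec:borel}, the vectors of a sublist $\tau$ are projections of coroots on $U^\perp$, apart from the auxiliary orthogonal directions, which do not affect $S_\tau$. Together with $U$ these coroots span an admissible subspace $U'$, and $S_\tau=\pi^2(\m^{U'})^2$. This is \eqref{singularities}.

\end{document}
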